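# Quantified Constraint Satisfaction on Three Elements: A Short Proof of Chen's Classification

Claude

*Autonomous unpublished manuscript*

**Abstract**

Chen classified the tractable quantified constraint satisfaction problems (QCSPs) over a three-element domain, for all constraint languages that avoid one semilattice polymorphism. We give a short proof of this theorem. Its algebraic content is two elementary lemmas on projective subsets of a finite idempotent algebra. The first produces an operation that reduces the QCSP to the CSP, unless proper projective subsets cover the domain. The second produces a binary operation which, given such a cover of three elements, is the excluded semilattice. The only results we assume are the two theorems on the ordinary CSP that Chen also assumes. The same lemmas yield his structure theorems on sink algebras.

## 1 Introduction

**Background.** The *constraint satisfaction problem (CSP)* asks whether a conjunction of constraints has a satisfying assignment. In the *quantified* version (QCSP), each variable is bound by a universal or an existential quantifier, and one asks whether the resulting sentence is true. Both problems are studied by fixing a set $\Gamma$ of permitted relations and examining the algebra $\mathbb{A}_\Gamma$ of its idempotent polymorphisms.

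Chen [7] introduced *collapsibility*, a method for reducing the QCSP to the CSP, and used it to prove the following classification [7, Theorem 7.3]. Suppose that the domain has three elements, and that $\Gamma$ is not preserved by any of the three semilattice operations that send all pairs of distinct elements to one fixed element. Then the QCSP over $\Gamma$, with constants, is in P if $\mathbb{A}_\Gamma$ has no G-set as a factor, and is NP-hard otherwise.

Chen's proof develops several rules for enlarging and combining collapsible subsets. An induction over subalgebras and quotients then isolates a class of obstructions called *sinks*, and the three-element sinks are analyzed. The base cases rest on Post's classification of Boolean clones and on the classification of strictly simple idempotent algebras.

**Contributions.** We prove the classification without these tools. Call a subset $B$ of the domain *projective* if every term operation has a coordinate at which an input from $B$ forces an output in $B$. The proof has three steps.

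1. If some element lies in no proper projective subset, then the QCSP reduces to the CSP (Lemma 4.2 and Proposition 3.4).
2. If there is no G-set factor, then a single binary term operation $t$ satisfies $t(x,y)\in B$ whenever $B$ is projective and contains $x$ or $y$ (Lemma 4.3).
3. If proper projective subsets cover a three-element domain, then $t$ is an excluded semilattice (Theorem 6.1).

The first two steps hold on every finite domain, and the third takes a few lines. The argument shows that collapsing onto a single constant always suffices in the tractable case. It also gives Chen's two theorems on sinks [7, Theorems 6.4 and 7.2], the first in a slightly stronger form.

**Other related work.** Later work offers a second route to the classification. It combines Zhuk's dichotomy for the size of generating sets of powers [10], his criterion for exponential growth in idempotent algebras [10], and the reduction to the CSP for *switchable* algebras [6, 8, 12]. One must then still extract the semilattice in the exponential case. This route reaches further, and Zhuk and Martin [13] used it in classifying all finite three-element languages with constants. The proof below needs neither generating sets of powers nor switchability, nor the Galois connection between operations and relations.

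Our lemmas have close precedents.

- Section 3 is Chen's reduction [7, Proposition 3.12, Theorem 4.1 and Lemma 5.13], recast as a minimal counterexample argument. The operations it uses were named *Hubie operations* by Carvalho, Madelaine and Martin, who showed that they characterize collapsibility onto a single constant [5, 6].
- Projective subsets are Zhuk's projective subuniverses [11], a form of the cube term blockers of Marković, Maróti and McKenzie [9]. Chen's $\alpha\beta$-projective operations [7] are a forerunner.
- Lemma 4.2 has a relational counterpart due to Zhuk ([10]; [11, Lemma 6.12]). We prove it with the composition technique that Barto and Kozik applied to absorption-free Taylor algebras [2, Lemma 2.6 and Proposition 2.7].
- For one subset at a time, Lemma 4.3 is Zhuk's [11, Lemma 3.4]; see also [1, Theorem 5.7]. The simultaneous form can be deduced from the cyclic term theorem [2]. We prove it directly.

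The contribution of this article is to show that these two lemmas are all the algebra that the classification needs, and to give each a short proof from the definitions.

**Organization.** Section 2 fixes terminology and states the two CSP theorems. Section 3 gives the reduction, and Section 4 proves the two lemmas. Section 5 treats sinks. Section 6 proves the classification, without using Section 5.

## 2 Preliminaries

Throughout, $A$ is a finite non-empty set and $[n]=\{1,\dots,n\}$. An operation applied to subsets of $A$ denotes the set of all values it takes on them.

### 2.1 Quantified Constraint Satisfaction

A *constraint language* $\Gamma$ is a set of relations on $A$. A *constraint* has the form $R(w_1,\dots,w_m)$, where $R\in\Gamma$ and each $w_i$ is a variable or an element of $A$. A *formula over $\Gamma$* is a sentence consisting of a quantifier prefix and a finite conjunction of constraints. The problem $\mathsf{QCSP_c}(\Gamma)$ is to decide the truth of such formulas, and $\mathsf{CSP_c}(\Gamma)$ is the special case with no universal quantifiers.

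We view a formula as a game in which a universal and an existential player set their variables in the order of the prefix. A *strategy* gives the value of each existential variable as a function of the universal variables preceding it. The formula is true exactly when some strategy is *winning*, that is, always leads to an assignment satisfying the constraints.

### 2.2 Algebra

An *algebra* $\mathbb{A}=(A,F)$ consists of $A$ and a set $F$ of operations on $A$. Its *term operations* are obtained from $F$ and the projections by composition. All algebras in this article are finite and *idempotent*, meaning that $f(x,\dots,x)=x$ for every term operation $f$.

A *subalgebra* is a non-empty subset closed under $F$, with the restricted operations. A *factor* is a homomorphic image of a subalgebra. A *G-set* is an algebra with at least two elements whose operations all have the form $\pi(x_i)$, with $\pi$ a permutation. In particular, a two-element algebra whose operations are projections is a G-set.

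A *polymorphism* of $\Gamma$ is an operation under which every relation of $\Gamma$ is closed coordinatewise. The algebra $\mathbb{A}_\Gamma$ has the idempotent polymorphisms of $\Gamma$ as its operations, and these are also its term operations. Applying one of them pointwise to satisfying assignments gives a satisfying assignment, since idempotence preserves the constants in the constraints.

For an idempotent $k$-ary operation $f$, a coordinate $i\in[k]$ and a subset $B\subseteq A$, write

$$f_i[B]=f(A,\dots,A,B,A,\dots,A),$$

with $B$ in position $i$. Idempotence gives $B\subseteq f_i[B]$.

When $A=\{a,b,c\}$, the semilattice operation $s_{abc}$ is defined by $s_{abc}(x,x)=x$ and $s_{abc}(x,y)=c$ for $x\ne y$.

### 2.3 Complexity

We assume two results, both about the CSP without universal quantifiers. We state them in the form used in [7].

**Theorem 2.1** (Bulatov, Jeavons and Krokhin [4]) *If $\mathbb{A}_\Gamma$ has a G-set as a factor, then $\mathsf{CSP_c}(\Gamma)$ is NP-complete.*

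**Theorem 2.2** (Bulatov [3]) *If $|A|=3$ and $\mathbb{A}_\Gamma$ has no G-set as a factor, then $\mathsf{CSP_c}(\Gamma)$ is in P.*

Our reduction outputs only relations that occur in its input, so it does not require $\Gamma$ to be finite.

## 3 Collapsings

This section shows that one suitable polymorphism reduces the QCSP to the CSP. The reason is that, given such a polymorphism, a minimal false formula has boundedly many universal variables.

**Definition 3.1** *Let $a\in A$. A* $(w,a)$-collapsing *of a formula is obtained by substituting $a$ for all but at most $w$ of its universal variables and deleting their quantifiers.*

**Definition 3.2** *An idempotent operation $h$ is a* Hubie operation at $a$ *if $h_i[\{a\}]=A$ for every coordinate $i$.*

For example, Boolean conjunction is a Hubie operation at $1$, and the Boolean majority and minority operations are Hubie operations at both elements.

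**Lemma 3.3** *Suppose that $\Gamma$ has a $k$-ary polymorphism $h$ that is a Hubie operation at $a$. Then a formula $\Phi$ over $\Gamma$ is true if and only if all its $(k-1,a)$-collapsings are true.*

**Proof.** Substituting a constant for a universal variable preserves truth, which gives one direction.

Suppose that $\Phi$ is false. Substitute $a$ for universal variables, one at a time, for as long as this can be done with the formula remaining false. Call the result $\Psi$. It suffices to show that $\Psi$ has fewer than $k$ universal variables.

Suppose instead that $y_1,\dots,y_k$ are distinct universal variables of $\Psi$. By the choice of $\Psi$, for each $i$ there is a strategy $\sigma_i$ that wins every play of $\Psi$ in which $y_i=a$. The existential player now plays $\Psi$ while running $k$ auxiliary plays, following $\sigma_i$ in the $i$th. She ensures that the real value of each variable is the image under $h$ of its $k$ auxiliary values, as follows.

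- For an existential variable, she plays $h$ applied to the $k$ values that the strategies prescribe.
- When $y_i$ is set to $b$, she chooses auxiliary values $b_1,\dots,b_k$ with $b_i=a$ and $h(b_1,\dots,b_k)=b$. These exist because $h_i[\{a\}]=A$.
- When any other universal variable is set to $b$, she uses $b$ in all auxiliary plays.

The $i$th auxiliary play has $y_i=a$, so it ends in a satisfying assignment. Since $h$ is an idempotent polymorphism, so does the real play. Thus $\Psi$ is true, a contradiction. □

**Proposition 3.4** *If some polymorphism of $\Gamma$ is a Hubie operation, then $\mathsf{QCSP_c}(\Gamma)$ reduces in polynomial time to $\mathsf{CSP_c}(\Gamma)$.*

**Proof.** Let $k$ and $a$ be as in Lemma 3.3. Given a formula $\Phi$, consider each $(k-1,a)$-collapsing $\Psi$ and each assignment $\tau$ to the universal variables of $\Psi$. Write down a copy of the constraints of $\Psi$ in which each universal variable $y$ is replaced by $\tau(y)$, and each existential variable $x$ by a new variable $(\Psi,x,\tau_x)$. Here $\tau_x$ is the restriction of $\tau$ to the variables preceding $x$.

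An assignment to the new variables is a choice of strategy for each collapsing. It satisfies all the copies exactly when all these strategies win. By Lemma 3.3, the conjunction of the copies is therefore satisfiable exactly when $\Phi$ is true. If $\Phi$ has $n$ universal variables, there are at most $(n+1)^{k-1}|A|^{k-1}$ copies, and $k$ is fixed. □

## 4 Projective Subsets

We now ask what can prevent an algebra $\mathbb{A}=(A,F)$ from having a Hubie term operation. The size of $A$ plays no role in this section.

**Definition 4.1** *A non-empty subset $B\subseteq A$ is* projective *if every term operation $f$ of $\mathbb{A}$ has a coordinate $i$ with $f_i[B]=B$.*

Two facts follow at once. A projective subset $B$ is a subalgebra. Also, if $B$ contains $x$ or $y$, and $g$ is a binary term operation, then $B$ contains $g(x,y)$ or $g(y,x)$.

**Lemma 4.2** *If $a$ lies in no proper projective subset, then some term operation is a Hubie operation at $a$.*

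**Proof.** For term operations $f$ and $h$, let $f*h$ be the term operation $f(h(\mathbf{x}_1),\dots,h(\mathbf{x}_k))$, where the $\mathbf{x}_i$ are disjoint tuples of variables. Index the $j$th variable of $\mathbf{x}_i$ by $(i,j)$. Since $h(A,\dots,A)=A$, we have

$$(f*h)_{(i,j)}[\{a\}]=f_i\big[h_j[\{a\}]\big].$$

List the proper subsets of $A$ containing $a$ as $B_1,\dots,B_m$, in order of non-decreasing size. By induction on $r$, we find a term operation $h$ such that none of the sets $h_j[\{a\}]$ is among $B_1,\dots,B_r$. For $r=m$ all these sets must equal $A$, as required. For $r=0$, take the identity.

Suppose that $h$ works for $r-1$. As $B_r$ is not projective, some term operation $f$ has $f_i[B_r]\ne B_r$ for every $i$. We claim that $f*h$ works for $r$. Each of its sets has the form $f_i[C]$, where $C=h_j[\{a\}]$ contains $a$ and is not among $B_1,\dots,B_{r-1}$. In particular, $|C|\ge|B_r|$. If $f_i[C]\supsetneq C$, then $f_i[C]$ is larger than each of $B_1,\dots,B_r$. If $f_i[C]=C$, then $C\ne B_r$ by the choice of $f$. Either way, $f_i[C]$ is not among $B_1,\dots,B_r$. □

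**Lemma 4.3** *If $\mathbb{A}$ has no G-set as a factor, then it has a binary term operation $t$ such that $t(x,y)\in B$ whenever $B$ is projective and contains $x$ or $y$.*

**Proof.** Consider the triples $(B,x,y)$ in which $B$ is projective and contains $x$ or $y$. Say that $t$ *settles* such a triple if both $t(x,y)$ and $t(y,x)$ lie in $B$. Choose a binary term operation $t$ that settles as many triples as possible, and suppose that it fails to settle $(B,x,y)$. Put $u=t(x,y)$ and $v=t(y,x)$. Then $B$ contains $u$ or $v$.

Let $g$ be any binary term operation. Since projective subsets are subalgebras, the operation $(p,q)\mapsto g(t(p,q),t(q,p))$ settles every triple that $t$ does. By maximality it does not settle $(B,x,y)$, so $g(u,v)$ and $g(v,u)$ are not both in $B$. By projectivity, at least one of them is. Thus:

$$\text{for every binary term operation } g,\ \text{ exactly one of } g(u,v),\ g(v,u) \text{ lies in } B. \tag{$*$}$$

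Let $C$ be the subalgebra generated by $u$ and $v$, which consists of the elements $g(u,v)$. Let $f$ be a $k$-ary term operation, and choose $i$ with $f_i[B]=B$. We claim that, for all $c_1,\dots,c_k\in C$,

$$f(c_1,\dots,c_k)\in B\iff c_i\in B.$$

The implication from right to left is the choice of $i$. For the other, suppose that $c_i\notin B$. Write $c_j=g^j(u,v)$ for binary term operations $g^j$, and let $g=f(g^1,\dots,g^k)$. By $(*)$ we have $g^i(v,u)\in B$, and so $g(v,u)\in B$. By $(*)$ again, $f(c_1,\dots,c_k)=g(u,v)\notin B$. This proves the claim.

Exactly one of $u,v$ lies in $B$, so $C\cap B$ and $C\setminus B$ are both non-empty. By the claim they are the classes of a congruence of $C$, and every operation of the quotient is a projection. This quotient is a G-set factor of $\mathbb{A}$, a contradiction. □

**Theorem 4.4** *Suppose that $\mathbb{A}$ has no G-set as a factor and no Hubie term operation. Then the proper projective subsets cover $A$, and any two of them intersect.*

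**Proof.** They cover $A$ by Lemma 4.2. If $B$ and $B'$ are projective, $x\in B$ and $y\in B'$, then $t(x,y)\in B\cap B'$ by Lemma 4.3. □

## 5 Sink Algebras

This section deduces Chen's general theorem on sinks from Theorem 4.4. We first recall the definitions from [7].

An *adversary* of length $n$ is an $n$-tuple of non-empty subsets of $A$. An adversary $\mathcal{A}$ is *composable* from a set of adversaries if there are members $\mathcal{B}^1,\dots,\mathcal{B}^k$ of that set and a term operation $f$ with $\mathcal{A}_j\subseteq f(\mathcal{B}^1_j,\dots,\mathcal{B}^k_j)$ for all $j\in[n]$. Composability is transitive, as one sees by substituting terms on disjoint sets of variables.

For $I\subseteq[n]$, let $\mathcal{E}(a,I)$ be the adversary equal to $A$ on $I$ and to $\{a\}$ elsewhere. The algebra $\mathbb{A}$ is *collapsible with source $S$ and width $w$* if, for every $n$, the adversary $(A,\dots,A)$ is composable from the $\mathcal{E}(a,I)$ with $a\in S$ and $|I|\le w$. It is *collapsible* if this holds for some $S$ and $w$.

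**Definition 5.1** *An algebra is* enclosed *if, for every term operation $f$ and all maximal proper subalgebras $M_1,\dots,M_k$, the set $f(M_1,\dots,M_k)$ lies in a maximal proper subalgebra. It is* fully connected *if any two maximal proper subalgebras are joined by a sequence of such subalgebras in which consecutive members intersect. A* sink *is an enclosed, fully connected algebra that has no G-set as a factor and is not collapsible.*

**Lemma 5.2** *An algebra with a $k$-ary Hubie term operation $h$ at $a$ is collapsible with source $\{a\}$ and width $k-1$.*

**Proof.** If $I$ contains distinct elements $d_1,\dots,d_k$, then $h$ composes $\mathcal{E}(a,I)$ from $\mathcal{E}(a,I\setminus\{d_1\}),\dots,\mathcal{E}(a,I\setminus\{d_k\})$. At coordinate $d_i$ this is the equation $h_i[\{a\}]=A$, and elsewhere it is idempotence. Induction on $|I|$ reaches $I=[n]$. □

**Theorem 5.3** *If $\mathbb{A}$ has no G-set as a factor and no sink as a subalgebra, then $\mathbb{A}$ is collapsible.*

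Subalgebras are factors, so this contains [7, Theorem 6.4].

**Proof.** Suppose that $\mathbb{A}$ is not collapsible. Passing to a minimal non-collapsible subalgebra, we may assume that all proper subalgebras are collapsible, with width at most $w$, say. We show that $\mathbb{A}$ is a sink. By Lemma 5.2, Theorem 4.4 applies to $\mathbb{A}$.

Let $M$ and $M'$ be maximal proper subalgebras. Choose proper projective subsets $B$ meeting $M$ and $B'$ meeting $M'$, and extend them to maximal proper subalgebras $N$ and $N'$. Since $B$ meets $B'$, consecutive members of $M,N,N',M'$ intersect. So $\mathbb{A}$ is fully connected.

Call a set $Y$ *reachable* if, for every $n$, the adversary $(Y,\dots,Y)$ is composable from the $\mathcal{E}(a,I)$ with $a\in A$ and $|I|\le w$. Every proper subalgebra $M$ is reachable, since the compositions witnessing its collapsibility remain valid when the entries $M$ of their inputs are enlarged to $A$. By transitivity, a term operation applied to reachable sets gives a reachable set. If a reachable set $Y$ is not a subalgebra, then some $g(Y,\dots,Y)$ strictly contains it. Iterating, we find that the subalgebra generated by a reachable set is reachable.

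Now $A$ is not reachable, because $\mathbb{A}$ is not collapsible. So for maximal proper subalgebras $M_1,\dots,M_k$, the reachable set $f(M_1,\dots,M_k)$ generates a proper subalgebra, and hence lies in a maximal one. Thus $\mathbb{A}$ is enclosed, and is a sink, contrary to the hypothesis. □

## 6 The Three-Element Case

On three elements, the cover given by Theorem 4.4 determines the operation of Lemma 4.3.

**Theorem 6.1** *Suppose that $\mathbb{A}$ has three elements, no G-set as a factor, and no Hubie term operation. Then its elements can be named $a,b,c$ so that $\{a,c\}$ and $\{b,c\}$ are projective and $s_{abc}$ is a term operation.*

**Proof.** By Theorem 4.4, the proper projective subsets cover $A$ and intersect pairwise. Some member of this cover has two elements, since distinct singletons are disjoint. A member containing the remaining element must meet the first, so it too has two elements. Name these two members $\{a,c\}$ and $\{b,c\}$.

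Let $t$ be given by Lemma 4.3. If $x\ne y$, then $\{x,y\}$ meets every two-element subset of $A$, so

$$t(x,y)\in\{a,c\}\cap\{b,c\}=\{c\}.$$

As $t$ is idempotent, $t=s_{abc}$. □

The classification [7, Theorem 7.3] follows.

**Theorem 6.2** *Let $\Gamma$ be a constraint language on a three-element domain, and suppose that $s_{abc}$ is not a polymorphism of $\Gamma$ under any naming of the elements as $a,b,c$. If $\mathbb{A}_\Gamma$ has no G-set as a factor, then $\mathsf{QCSP_c}(\Gamma)$ is in P. Otherwise it is NP-hard.*

**Proof.** If there is a G-set factor, then the special case $\mathsf{CSP_c}(\Gamma)$ is NP-hard by Theorem 2.1. If there is none, then Theorem 6.1 shows that some polymorphism of $\Gamma$ is a Hubie operation. By Proposition 3.4, $\mathsf{QCSP_c}(\Gamma)$ reduces to $\mathsf{CSP_c}(\Gamma)$, which is in P by Theorem 2.2. □

We also recover the description of three-element sinks [7, Theorem 7.2].

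**Corollary 6.3** *A three-element sink has exactly two subalgebras of size two. If these are $\{a,c\}$ and $\{b,c\}$, then $s_{abc}$ is a term operation.*

**Proof.** A sink has no G-set factor, and by Lemma 5.2 it has no Hubie term operation. So Theorem 6.1 applies. The projective subsets $\{a,c\}$ and $\{b,c\}$ are subalgebras, and $\{a,b\}$ is not, because $s_{abc}(a,b)=c$. □
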